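# Outage Probability and SNR Offset of Large MIMO Systems at Every SNR

Claude

*Autonomous unpublished manuscript*

*Abstract*—For non-Gaussian fading, the outage probability of a MIMO channel has been studied in two separate limits. The diversity-multiplexing tradeoff (DMT) gives its high-SNR exponent but not its prefactor, the SNR offset. Large-system central limit theorems have an additive error, and so lose their meaning when the outage probability is small. This paper gives one formula that holds in both regimes and between them. For a broad class of i.i.d. fading distributions, the outage probability equals a Rayleigh outage integral with an explicit weight, which depends on the fading only through its fourth cumulant $\kappa$. The error is relative and of order $n^{-1+\delta}$, where $n$ is the number of antennas. For square and nearly square arrays the formula is uniform over all SNR values and over diversity gains up to a small power of $n$, however small the outage probability becomes. The large-system SNR offset follows in closed form: it is the Rayleigh offset times $\exp(\kappa s(s+1)/2)$, where $-s$ is the slope of the Zheng–Tse curve.

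## I. Introduction

In a slowly fading multi-antenna (MIMO) channel, rate and reliability compete for the same degrees of freedom. The competition is described by the outage probability

$$P_{out}=\Pr[C<R],\tag{1}$$

where $C$ is the instantaneous capacity and $R$ is the rate. Let the channel have $m$ transmit and $n$ receive antennas, and let $R$ grow as $r\ln\gamma$ with the SNR $\gamma$. Zheng and Tse [1] found the exponent in

$$P_{out}\approx c(r)\,\gamma^{-d(r)},\qquad \gamma\to\infty,\tag{2}$$

for Rayleigh fading: $d(r)$ interpolates linearly the values $(m-r)(n-r)$ at integer $r$. The exponent was extended to other fading distributions in [4].

The exponent alone does not predict the outage probability [3]. Loyka and Levin [2] stressed that the SNR offset $c(r)$ is also needed, and sought both quantities at finite SNR for a broad class of fading distributions. They used the Gaussian limit of $C$ in large systems. That limit has an additive error $o(1)$, whereas the DMT concerns probabilities that tend to zero. Their formulas are therefore approximations without error control in the tail.

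Later work went beyond the Gaussian approximation for Gaussian channel matrices. Ordóñez, Palomar and Fonollosa [5] computed the high-SNR offset for Rayleigh and Rician fading. Kazakopoulos, Mertikopoulos, Moustakas and Caire [6] derived the large-system Rayleigh tail by a Coulomb gas method, and Chen and McKay [7] obtained a Painlevé description. These results use explicit eigenvalue densities, which are unavailable for general fading.

For non-Gaussian fading, central limit theorems with fourth-cumulant corrections are known at fixed SNR [8], most recently with correlation at both ends [9]. The limit laws of the log-determinant [10] and of the smallest singular values [11] are also known, again with additive error. The closest result with a relative error that we know is that of Sah, Sahasrabudhe and Sawhney [12]. It concerns the least singular value of a real square matrix, up to an exponentially small additive term. The outage event is different in that it couples all singular values with an SNR-dependent number of very small ones.

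The main results are as follows.

- The outage probability is determined, with relative error $O(n^{-1+\delta})$, for a class that includes Nakagami, Weibull and random-phase Rice fading. For nearly square arrays there is no upper limit on the SNR and no lower limit on the outage probability (Theorem 1).
- Under the moment condition $E|h|^4=2$ used in [2], the outage probability is asymptotically equal to the Rayleigh one throughout this range (Corollary 1).
- The large-system SNR offset is found in closed form on each of the segments of the DMT curve nearest to full multiplexing gain (Theorem 2).

The proof uses Lindeberg replacement [13], reverse heat flow [14], Schur complement estimates for eigenvectors [15], the level-$k$ inequality [16], and conditioning on a few rows, as in [17]. Two further steps make these tools work at every SNR. First, the symmetries of the channel matrix bound each replacement error by a small multiple of the probability being computed. Second, after a very slight smoothing, the normalized indicator of outage has moments that are bounded independently of the SNR.

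Section II gives the model and the outage formula. Section III derives its consequences and states its limits. Section IV concludes, and the proofs are in the Appendix.

## II. System Model and Outage Capacity Distribution

We consider the block-fading channel $\mathbf y=\mathbf H\mathbf x+\mathbf w$ with white Gaussian noise, isotropic input, and an $n\times m$ matrix $\mathbf H$ known at the receiver. Its capacity in nats is

$$C(\mathbf H)=\ln\det\Big(\mathbf I+\frac{\gamma}{m}\mathbf H\mathbf H^+\Big).\tag{3}$$

We assume $n\le m\le\beta n$ for a fixed $\beta$; the case $n>m$ follows by transposition and a rescaling of $\gamma$. Put $\nu=m-n$ and $N=nm$.

The entries of $\mathbf H$ are independent copies of a circularly symmetric variable $h$ with density $p$ and $E|h|^2=1$. Its fourth cumulant is $\kappa=E|h|^4-2>-1$. We assume that, for some $K_0\ge1$:

- **(A1)** $p(z)\le K_0\exp(-|z|^{1/K_0})$.
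- **(A2)** $\int|p(z+w)-p(z)|\,dz\le K_0|w|^{1/K_0}$.
- **(A3)** If $z\in\operatorname{supp}p$ and $0<\rho\le K_0^{-1}(1+|z|)^{-K_0}$, then the disc $D(z,\rho)$ contains a disc of radius $\rho/K_0$ on which $p\ge\Pr[h\in D(z,2\rho)]/(K_0\rho^2)$.

Condition (A3) allows the density to vanish like a power. The class contains Nakagami fading with parameter at least 1 and Weibull fading with shape at least 2. It also contains every sum of a bounded circularly symmetric specular term and an independent Rayleigh term, such as Rice fading with independent uniform phases.

Let $\mathbf G$ have i.i.d. $\mathcal{CN}(0,1)$ entries, and let $P_{out}^{R}=\Pr[C(\mathbf G)<R]$ be the Rayleigh outage probability. For an $n\times m$ matrix $\mathbf X$ and $\mathbf W=\mathbf X\mathbf X^+$, define

$$\xi_1=\frac{\operatorname{tr}\mathbf W-N}{\sqrt N},\qquad \xi_2=\frac{\operatorname{tr}\mathbf W^2-2(n+m)\operatorname{tr}\mathbf W+(n+m)N}{\sqrt2\,N}.\tag{4}$$

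Let $[x]$ be $x$ clipped to an interval $[-\ell,\ell]$, and set

$$L(\mathbf X)=\frac1{\sqrt{1+\kappa}}\exp\left(\frac{\kappa[\xi_1]^2}{2(1+\kappa)}+\frac{\kappa[\xi_2]}{\sqrt2}-\frac{\kappa^2}4\right).\tag{5}$$

The clipping only serves to keep $L$ bounded.

***Theorem 1:*** For every $\delta>0$ there are $\varepsilon_1,\varepsilon_2>0$, depending only on $p,\beta,\delta$, such that with $\ell=n^{\varepsilon_1}$ and $k=n^{\varepsilon_2}$,

$$P_{out}=\big(1+O(n^{-1+\delta})\big)\,E\big[L(\mathbf G)\,\mathbf 1\{C(\mathbf G)<R\}\big].\tag{6}$$

This holds uniformly over all $\gamma>0$ and $R$ that satisfy

$$P_{out}^{R}\ge(e+\gamma)^{-k},\tag{7}$$

provided that $m-n\le k$. For larger $m-n$ it holds under (7) and $\gamma\le e^{k}$.

*Proof:* see Appendix. ∎

Condition (7) says that the finite-SNR diversity gain of the Rayleigh channel is at most $k$. It covers a number of segments of the DMT curve that grows with $n$. The implied constant in (6) does not depend on the SNR, so one may let $\gamma\to\infty$ at a fixed large $n$, or $n\to\infty$ at a fixed $\gamma$, or let both grow at any relative speed.

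Call a measurable function *invariant* if it depends only on the singular values of its argument. The following comparison is the first half of the proof.

***Proposition 1:*** For every $\delta>0$, every sufficiently small $\varepsilon_1>0$, all large $n$, and every invariant $F$ with values in $[0,1]$,

$$\big|EF(\mathbf H)-E[LF(\mathbf G)]\big|\le n^{-1+\delta}E[LF(\mathbf G)]+e^{-\ell}.\tag{8}$$

*Proof:* see Appendix. ∎

At high SNR the last term of (8) exceeds the outage probability by an unbounded factor. The second half of the proof removes it.

## III. Finite-SNR DMT and SNR Offset

### A. Fading with the Rayleigh fourth moment

If $\kappa=0$, then $L=1$, and Theorem 1 gives the following.

***Corollary 1:*** If $E|h|^4=2$, then $P_{out}=(1+O(n^{-1+\delta}))P_{out}^{R}$ in the range of Theorem 1.

Thus the finite-SNR DMT and the SNR offset are both insensitive to the fading distribution under this condition, as anticipated in [2].

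### B. SNR offset

Let $j\ge0$ be an integer, $0<\theta<1$, and $r=n-j-\theta$. On this segment the Zheng–Tse curve is

$$d(r)=j(j+\nu)+s\theta,\qquad s=\nu+2j+1.\tag{9}$$

Define

$$Z_{n,\nu}=\prod_{i=0}^{n-1}i!\,(i+\nu)!,\qquad S_j=\prod_{i=0}^{j-1}\frac{i!\,(i+1)!\,(i+\nu)!}{(i+j+\nu+1)!}.\tag{10}$$

***Theorem 2:*** Fix $\nu,j,\theta$ and $a>0$, and let $R=r\ln(\gamma/a)$. As $\gamma\to\infty$, the lower and upper limits of $\gamma^{d(r)}P_{out}$ are both equal to

$$(1+o(1))\;c_R\,\exp\Big(\frac{\kappa s(s+1)}2\Big),\qquad c_R=\frac{m^{j(j+\nu)+s(n-j)}\,S_j\,Z_{n-j-1,1}}{s\,a^{sr}\,Z_{n,\nu}},\tag{11}$$

where $o(1)\to0$ as $n\to\infty$.

*Proof:* see Appendix. ∎

Here $c_R$ is the Rayleigh offset, a quantity first computed in [5]. For a square array and $a=e$, Stirling's formula reduces (11) to

$$c(r)\sim\frac{S_j\sqrt n}{s\,(2\pi)^{s/2}}\exp\Big(s(n-r)+\frac{\kappa s(s+1)}2\Big).\tag{12}$$

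The offset obtained from the Gaussian approximation [2, eq. (34)] decays with the SNR and does not grow with $n$ at fixed $n-r$. By (12), the true offset does not decay with the SNR, and it grows as $\sqrt n$.

### C. The impact of the fading distribution

Nakagami fading with parameter $\mu$ has $\kappa=1/\mu-1$. Rice fading with a fraction $f$ of specular power has $\kappa=-f^2$. Both have the Rayleigh exponent on the segments considered here, but their advantage in outage does not disappear as the array grows.

For example, take a large square array with $r=n-1.5$, so that $s=3$ and $d(r)=2.5$. Nakagami fading with $\mu=2$ lowers the high-SNR outage probability by the factor $e^{-3}\approx0.05$, which is worth about 5.2 dB.

Theorem 1 also describes the whole lower tail of the determinant. Put $R=n\ln(\gamma/m)+\ln x$ and let $\gamma\to\infty$, so that (7) eventually holds.

***Corollary 2:*** If $m-n\le k$, then uniformly over all $x>0$,

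$$\Pr[\det\mathbf H\mathbf H^+<x]=\big(1+O(n^{-1+\delta})\big)E\big[L(\mathbf G)\mathbf 1\{\det\mathbf G\mathbf G^+<x\}\big].$$

### D. Limitations

The exponents $\varepsilon_1,\varepsilon_2$ are small and have not been optimized. The results do not cover a multiplexing deficit $n-r$ proportional to $n$, strongly non-square arrays at unbounded SNR, or correlated channels. They are asymptotic in $n$, and we make no claim about their numerical accuracy for small arrays.

## IV. Conclusion

For large, nearly square i.i.d. channels, the outage probability near full multiplexing gain is given at every SNR by one formula with vanishing relative error. The fading distribution enters only through its fourth cumulant. The formula joins the size-asymptotic and SNR-asymptotic descriptions and gives the SNR offset in closed form.

## Appendix

### Conventions

Put $b=\ell^4=n^{4\varepsilon_1}$, and let $n$ be large. The letter $K$ denotes constants that may change from line to line. They depend on $p$, $\beta$ and fixed orders of derivatives or moments, but not on $n,\gamma,R,\varepsilon_1,\varepsilon_2$.

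We write $X\prec Y$ if $|X|\le b^KY$, and $X\approx Y$ if $X=(1+O(b^K/n))Y$. An event is *negligible* if its probability is at most $e^{-b^2/K}$. A *test function* is an invariant $F$ with $e^{-Kb}\le F\le e^{Kb}$. Negligible events do not affect relations $\approx$ between expectations of test functions, even when they are weighted by $e^{Kb}$ times a polynomial of fixed degree.

Let $\mathcal N_t=\mathcal{CN}(0,t)$. With Wirtinger derivatives in the matrix entries, put

$$\Delta=\sum\partial_{ij}\bar\partial_{ij},\qquad \square=\sum\partial_{ij}\bar\partial_{i'j}\partial_{i'j'}\bar\partial_{ij'}.$$

Convolving every entry with $\mathcal N_t$ acts as $e^{t\Delta}$. We also write $\Delta=\partial\bar\partial$ in one complex variable.

A law is *regular* if it is circularly symmetric, has variance in $[1/K,K]$, and has tails at most $K\exp(-x^{1/K})$. A matrix is *admissible* if its entries are independent and regular with a common variance, except that one entry may be a constant $\prec1$.

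For a vector $\mathbf x$ with independent regular entries of variance $\sigma^2$, we use the standard bound (see [18, App. B])

$$\|\mathbf x^+\mathbf A\mathbf x-\sigma^2\operatorname{tr}\mathbf A\|_{L^q}\le(Kq)^K\|\mathbf A\|_F,\qquad q\ge2.\tag{13}$$

With $q=b^2$, the deviation is $\prec\|\mathbf A\|_F$ outside a negligible event. This remains true if one entry is a constant $\prec1$. We also use Gaussian hypercontractivity [19]: a polynomial of degree $d$ in Gaussian variables has $L^q$ norm at most $q^{d/2}$ times its $L^2$ norm.

### Derivatives of invariant functions

*Lemma 1:* Let $\sum_{a\le n}\sigma_a\mathbf u_a\mathbf v_a^+$ be a singular value decomposition of an admissible matrix. Let $\boldsymbol\Pi$ project onto the orthogonal complement of the $\mathbf v_a$. Outside a negligible event, for all $a,i,j$,

$$|u_a(i)|^2\prec1/n,\qquad|v_a(j)|^2\prec1/n,\qquad\Pi_{jj}\prec(1+\nu)/n.$$

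*Proof:* Rescale the matrix to $\mathbf X$, with entry variance $1/n$. Truncation and the matrix Bernstein inequality [20] give $\|\mathbf X\|\prec1$.

Let $\boldsymbol\Gamma$ be the resolvent of $\begin{pmatrix}0&\mathbf X\\\mathbf X^+&0\end{pmatrix}$ at $z=x+\mathrm i\eta$, where $0\le x\prec1$ and $1/n\le\eta\le1$. Let $nM_1,nM_2$ be the traces of its two diagonal blocks, and put $N_l=n\eta\operatorname{Im}M_l$. Then

$$M_2=M_1-\frac{\nu}{nz},\qquad N_2=N_1+\frac{\nu\eta^2}{|z|^2},\qquad N_1=\frac{\eta^2}2\sum_{a,\pm}|\sigma_a\pm z|^{-2}.$$

By interlacing, deleting a row or column of $\mathbf X$ changes these traces by $O(1/\eta)$. The Ward identity then bounds the squared Frobenius norm of the $l$-th block of the resulting resolvent by $(N_l+K)/\eta^2$. The Schur complement formula, (13) and a net in $z$ give, for $i$ in the first block and $j$ in the second,

$$-\frac1{\Gamma_{ii}}=z+M_2+O\Big(b^K\frac{1+\sqrt{N_2}}{n\eta}\Big),\qquad-\frac1{\Gamma_{jj}}=z+M_1+O\Big(b^K\frac{1+\sqrt{N_1}}{n\eta}\Big).$$

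Choose $N_0\prec1$ so large that, when $N_1\ge N_0$, each error is at most a tenth of the imaginary part of its main term. Put $\zeta=z+M_2$. When $N_1\ge N_0$, every $\operatorname{Im}\Gamma_{ii}$ is within a factor 2 of $\operatorname{Im}\zeta/|\zeta|^2$, and similarly for $\Gamma_{jj}$. Hence

$$\eta\operatorname{Im}\Gamma_{ii}\le\frac{4N_1}n,\quad\eta\operatorname{Im}\Gamma_{jj}\le\frac{4N_2}n,\quad N_1\le2n\eta,\quad N_2\le2N_1|\zeta|^2,\quad|M_1|\le\frac2{|\zeta|}.\tag{14}$$

The third inequality shows that $N_1<N_0$ at $\eta=1/n$, while $N_1>N_0$ at $\eta=1$. So for each $x$ we can choose $\eta$ with $N_1=N_0$.

At $x=0$, (14) gives $\Pi_{jj}\le4(N_0+\nu)/n$. At $x=\sigma_a$ it gives $|u_a(i)|^2\le8N_0/n$ and $|v_a(j)|^2\le8N_2/n$. It remains to show that $N_2\prec1$ at $x=\sigma_a$. This is immediate if $\nu\prec1$. Otherwise, use $|\zeta|\le|z|+2/|\zeta|+\nu/(n\sigma_a)$ and the fourth inequality in (14). It then suffices to show that $\sigma_{\min}\ge\nu/(nb^K)$ when $\nu$ exceeds a large power of $b$.

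For $0\le w<\sigma_{\min}^2$, let $f(w)=n^{-1}\operatorname{tr}(\mathbf X\mathbf X^+-w)^{-1}$. Let $\mathbf x$ be row $i$, and let primes refer to the matrix with that row deleted. Then

$$\frac1{(\mathbf X\mathbf X^+-w)^{-1}_{ii}}=\|\mathbf x\boldsymbol\Pi'\|^2-w-w\sum_a\frac{|\mathbf x\mathbf v_a'|^2}{\sigma_a'^2-w}\ge\frac\nu{2n}-w-wb^{K_1}f(w),$$

by (13) and interlacing. The bound $\|\mathbf x\boldsymbol\Pi'\|^2\ge\nu/(2n)$ also shows that $\mathbf X$ has full rank and that $f(0)\le2n/\nu$.

For $w\le w_0=\nu^2/(n^2b^{K_1+1})$, the display shows that $f(w)\le4n/\nu$ implies $f(w)\le3n/\nu$. By continuity $f$ cannot blow up before $w_0$, so $\sigma_{\min}^2\ge w_0$. ∎

*Lemma 2:* Let $F$ be a test function, $0<t\le K$, and $u(\mathbf Y)=EF(\mathbf Y+\sqrt t\mathbf G)$. Let $\mathcal D$ be a partial derivative of fixed order $q$ in the entries. Then $|\mathcal Du|\le K(b/t)^{q/2}u$ everywhere, and for admissible $\mathbf Y$,

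$$E|\mathcal Du(\mathbf Y)|\prec(tn)^{-q/2}Eu(\mathbf Y).\tag{15}$$

*Proof:* For a tensor $\mathbf T$ of unit Frobenius norm, Gaussian integration by parts gives $\langle\nabla^qu,\mathbf T\rangle=t^{-q/2}E[F\cdot P_{\mathbf T}(\mathbf G)]$. Here $P_{\mathbf T}$ is a polynomial of degree $q$ with $L^2$ norm at most $K$. Hölder's inequality with exponent $b$ and hypercontractivity give

$$\|\nabla^qu\|_F\le K(b/t)^{q/2}\,u\,(\sup F/u)^{1/b}\le K(b/t)^{q/2}u.\tag{16}$$

Now fix $\mathbf Y$ satisfying the conclusions of Lemma 1. Put

$$\mathbf U=\sum_ae^{\mathrm i\phi_a}\mathbf u_a\mathbf u_a^+,\qquad\mathbf V=\sum_ae^{\mathrm i\phi_a}\mathbf v_a\mathbf v_a^++\mathbf V_0,$$

where the $\phi_a$ are independent and uniform, and $\mathbf V_0$ is Haar unitary on the range of $\boldsymbol\Pi$. The maps $\mathbf X\mapsto\mathbf U\mathbf X\mathbf V^+$ form a compact group that fixes both $\mathbf Y$ and $u$. It therefore fixes the tensor $\nabla^qu(\mathbf Y)$.

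Consequently, $\mathcal Du(\mathbf Y)$ is the pairing of this tensor with the group average of a product of $q$ coordinate directions, at positions $(i_l,j_l)$ say. The squared norm of that average is at most $E\prod_{l\le q}|U_{i_li_l}||V_{j_lj_l}|$. By Khintchine's inequality and the moments of a uniform unit vector,

$$\|U_{ii}\|_{L^{2q}}\le K\max_a|u_a(i)|,\qquad\|V_{jj}\|_{L^{2q}}\le K\max_a|v_a(j)|+K\Pi_{jj}/\sqrt\nu,$$

where the last term is absent if $\nu=0$. Both norms are $\prec n^{-1/2}$. So the average has norm $\prec n^{-q/2}$, and (16) gives $|\mathcal Du(\mathbf Y)|\prec(tn)^{-q/2}u(\mathbf Y)$. On the remaining negligible event, use (16) alone. ∎

Let $\mathbf Y_\alpha$ have i.i.d. entries with law $(1-\alpha)\mu+\alpha\mu'$, where $\mu,\mu'$ are regular. Put $\psi(z)=E[u(\mathbf Y_\alpha)\mid Y_{11}=z]$, which is a radial function. By exchangeability and Lemma 2,

$$\frac d{d\alpha}Eu(\mathbf Y_\alpha)=N\int\psi\,d(\mu'-\mu),\qquad|\nabla^q\psi(z)|\prec(tn)^{-q/2}\psi(z)\quad\text{for }z\prec1.\tag{17}$$

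In particular, in the region $z\prec1$, $\psi$ changes by a factor $1+o(1)$ over distances $\prec\sqrt t$. Everywhere, $t^{q/2}|\nabla^q\psi|\le e^{Kb}$.

### Reduction to a convenient fading law

*Lemma 3:* Let $t\ge b^{-K}$. Suppose that the second moments of $\mu,\mu'$ differ by $\prec n^{-2}$ and their fourth moments differ by $\prec n^{-1}$. Then $Eu(\mathbf Y_0)\approx Eu(\mathbf Y_1)$.

*Proof:* Expand $\psi$ at zero to order five in (17). By circular symmetry, only the terms $|z|^2\Delta\psi(0)$ and $|z|^4\Delta^2\psi(0)/4$ contribute. Each of these contributions, and the remainder, is $\prec n^{-3}Eu(\mathbf Y_\alpha)$. Thus $\frac d{d\alpha}\ln Eu\prec1/n$. ∎

Fix $t\in(0,1/2)$ with $\kappa\ge-(1-2t)^2$. Choose a bounded circularly symmetric law $\mu_*$ with variance $1-2t$ and fourth cumulant $\kappa$; a two-point law for the modulus suffices. Let $\mathbf H_*$ have i.i.d. entries with law $p_*=\mu_**\mathcal N_{2t}$.

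*Lemma 4:* $EF(\mathbf H)\approx EF(\mathbf H_*)$ for every test function $F$.

*Proof:* Put $\tau_0=e^{-b^2}$. By (A2), replacing $p$ by $p*\mathcal N_{\tau_0}$ changes the law of $\mathbf H$ by at most $e^{-b^2/K}$ in total variation. We enlarge this Gaussian component in stages.

Take $B\prec1$ such that $\{|h|>B-1\}$ is negligible. Let $\tau_0\le\tau\le b^{-K_2}$ with $K_2$ large, and put

$$\mathcal S_\tau=1-(\tau-\tau_0)\Delta+\tfrac12(\tau-\tau_0)^2\Delta^2.$$

Let $\rho=M\sqrt\tau$ with $M$ a large constant. Partition the support of $p$ into the Voronoi cells $Q_z$ of a maximal $2\rho$-separated subset. Each $Q_z$ lies in $D(z,2\rho)$ and contains the part of the support in $D(z,\rho)$.

For $|z|\le B$, let $D_z$ be the disc supplied by (A3). Let $f_z$ be the polynomial of degree at most five on $D_z$, extended by zero, such that

$$\int\varphi f_z=\int_{Q_z}(\mathcal S_\tau\varphi-\varphi)\,p\qquad\text{for all polynomials }\varphi\text{ of degree at most five}.$$

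Rescaling the cell to unit size shows that $|f_z|\le K\Pr[h\in Q_z]/(M^2\rho^2)$. For large $M$, (A3) gives $|f_z|\le p$. Also $\int f_z=0$. So $p+\sum f_z$ is a probability density bounded by $2p$, and it gives each cell its original mass. Its average over rotations is a regular law $\mu_\tau$, and $\mu_{\tau_0}=p$.

We compare $\mu_\tau*\mathcal N_\tau$ with $\mu_{4\tau}*\mathcal N_{4\tau}$. Apply (17) with smoothing variance $\tau$, $\mu=\mu_\tau$ and $\mu'=\mu_{4\tau}*\mathcal N_{3\tau}$. On each cell with $|z|\le B$, subtract the Taylor polynomial of degree five from $\psi$. The remainder is $\prec\tau^3(\tau n)^{-3}\psi(z)=n^{-3}\psi(z)$, and the other cells are negligible. Therefore

$$\int\psi\,d\mu=\int(\mathcal S_\tau\psi)\,p+O(b^Kn^{-3})\int\psi p.$$

The same argument applies to $e^{3\tau\Delta}\psi$ and $\mu_{4\tau}$. Moreover, $\mathcal S_{4\tau}e^{3\tau\Delta}\psi-\mathcal S_\tau\psi$ is $\tau^3$ times a Taylor remainder involving sixth derivatives of $\psi$. So the last display also holds with $\mu'$ in place of $\mu$.

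Both laws arise from $p$ by moving mass over distances $\prec\sqrt\tau$, apart from a negligible part. Hence $\int\psi p\le KEu(\mathbf Y_\alpha)$, and (17) shows that the stage changes $EF$ by a factor $1+O(b^K/n)$.

After at most $b^2$ stages, $\tau$ is of order $b^{-K_2}$. By construction, the second and fourth moments of $\mu_\tau*\mathcal N_\tau$ are within $e^{-b^2/K}$ of those of $p$, and hence of $p_*$. Lemma 3 finishes the proof. ∎

### The fourth cumulant

*Lemma 5:* In (17), take $\mu=\mathcal N_{1-2t}$, $\mu'=\mu_*$, and a smoothing variance in $[t/2,2t]$. Then

$$\frac d{d\alpha}Eu(\mathbf Y_\alpha)=\frac\kappa{2N}E(\Delta^2+\square)u(\mathbf Y_\alpha)+O(b^K/n)Eu(\mathbf Y_\alpha).$$

*Proof:* All errors below are relative to $Eu(\mathbf Y_\alpha)$. Taylor expansion in (17) shows that the derivative is $N\kappa T_0/4+O(b^K/n)$, where

$$T_0=E\partial_{11}^2\bar\partial_{11}^2u,\qquad T_1=E\partial_{11}\bar\partial_{11}\partial_{22}\bar\partial_{22}u,\qquad T_2=E\partial_{11}\bar\partial_{21}\partial_{22}\bar\partial_{12}u.$$

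By exchangeability and (15), $E(\Delta^2+\square)u=N^2(T_1+T_2)+O(b^Kn)$.

Replace the first two rows and columns of $\mathbf Y_\alpha$, one entry at a time, by Gaussian entries of the same variance. Three moments match at each step. By (15) with $q=4$ and $q=8$, each step changes $Eu$ by $O(b^Kn^{-2})$ and each $T_l$ by $O(b^Kn^{-4})$. There are $O(n)$ steps.

For the new matrix, the expected fourth derivative tensor on the $2\times2$ corner is invariant under $U(2)\times U(2)$. It is thus a combination of the four products of a pairing of row indices with a pairing of column indices. By symmetry of derivatives, the two products with equal pairings have coefficient $T_1$, and the other two have coefficient $T_2$. All four contribute to $T_0$, so $T_0=2(T_1+T_2)$.

For the original matrix this identity holds up to $O(b^Kn^{-3})$, which proves the lemma. ∎

Let $\chi$ be a smooth odd function with bounded derivatives, with $\chi(x)=x$ for $|x|\le b$ and $|\chi(x)|\le\min(|x|,2b)$. Put $W_a=\exp(a\chi(\xi_2)-a^2/2)$.

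Let $\square^*$ be the adjoint of $\square/(\sqrt2N)$ under the law of $\mathbf G$. Then $\square^*1=\xi_2$, which is the Wick ordering of $\operatorname{tr}\mathbf W^2/(\sqrt2N)$, and $E\xi_2^2=1+1/N$. Let $\mathcal L$ be the Ornstein–Uhlenbeck generator, normalized so that $\mathcal L\xi_2=-4\xi_2$.

*Lemma 6:* Under the law of $\mathbf G$, $\Pr[|\xi_i|>x]\le Ke^{-x^2/K}$ for $0\le x\le\sqrt n$. For $|a|\le K$, outside a negligible event,

$$\square^*W_a=\partial_aW_a+O(b^K/n)W_a,\qquad\mathcal LW_a=-4a\,\partial_aW_a+O(b^K/n)W_a.\tag{18}$$

*Proof:* Both $\xi_i$ have mean zero and bounded variance. They are $K$-Lipschitz on the convex set $\{\|\mathbf G\|\le3\sqrt m\}$, whose complement has probability at most $e^{-m}$. Gaussian concentration gives the tail bound. In particular, we may replace $\chi(\xi_2)$ by $\xi_2$ in proving (18).

By the Leibniz rule, $e^{-a\xi_2}\square^*e^{a\xi_2}=\xi_2+\sum_{l=1}^4a^lP_l$ for certain polynomials $P_l$. Wick's formula writes $P_l$ as a bounded number of connected diagrams with $l+1$ vertices, each a copy of $\operatorname{tr}\mathbf W^2/(\sqrt2N)$.

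By Euler's formula, a closed connected diagram with $V$ vertices and $2V$ edges has at most $V+2$ index loops. Its value is therefore $O(n^{2-V})$. So the constant part of $P_l$ is $O(n^{1-l})$. A diagram with free legs, glued to its mirror image, is connected and has $2l+2$ vertices. So the nonconstant part of $P_l$ has $L^2$ norm $O(n^{-l})$.

Since $P_1=\square^*\xi_2-\xi_2^2$, its mean is $-1-1/N$. Hypercontractivity now gives $P_1+1\prec1/n$ and $P_l\prec1/n$ for $l\ge2$, outside a negligible event. This is the first identity.

In standard real Gaussian coordinates, $\mathcal Le^{a\xi_2}=(-4a\xi_2+a^2|\nabla\xi_2|^2)e^{a\xi_2}$. The same diagram count shows that $|\nabla\xi_2|^2$ has mean $4+4/N$ and standard deviation $O(1/n)$. This gives the second identity. ∎

Lemma 6 shows that $EW_a^2\le K$. The chi-square variable $\xi_1$ has tails at most $2e^{-(1-o(1))x^2/2}$ for $x\le\ell$, and $\kappa/(1+\kappa)<1$. Hölder's inequality therefore gives a constant $\eta_0>0$ such that

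$$EL(\mathbf G)^{1+\eta_0}+EL(\mathbf G)^{-\eta_0}\le K.\tag{19}$$

### Proof of Proposition 1

Let $F$ be a test function, let $\mathbf Y_\alpha$ be as in Lemma 5, and let $\mathbf G_1,\mathbf G_2$ be independent copies of $\mathbf G$. Define

$$\Psi(\alpha,a,v)=E\Big[F\Big(\mathbf Y_\alpha+\sqrt t\,\mathbf G_1+\sqrt{t+\chi(v)/\sqrt N}\,\mathbf G_2\Big)W_a(\mathbf G_1)\Big].$$

Averaging over $\mathbf G_1$ with the invariant weight $W_a$ produces a test function, so Lemma 5 applies.

For $|v|\le b$, the operator $\Delta^2/N$ acts as $\partial_v^2$. By integration by parts in $\mathbf G_1$ and (18), $t^2\square/(\sqrt2N)$ acts as $\partial_a$, up to $O(b^K/n)\Psi$. With $a_0=\kappa/(\sqrt2t^2)$, we obtain

$$\partial_\alpha\Psi=\frac\kappa2\partial_v^2\Psi+a_0\partial_a\Psi+O(b^K/n)\Psi.$$

Write $\kappa_\pm=\max(\pm\kappa,0)$. Set $a=(1-\alpha)a_0$ and average over a real $v\sim\mathcal N(0,\kappa_+-\alpha\kappa)$. The event $|v|>b$ is negligible, and the first two terms cancel in the total derivative in $\alpha$. Hence

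$$E_{v\sim\mathcal N(0,\kappa_-)}\Psi(1,0,v)\approx E_{v\sim\mathcal N(0,\kappa_+)}\Psi(0,a_0,v).\tag{20}$$

*The right side of (20).* Put $\tau=1+\chi(v)/\sqrt N$, $F_\tau(\mathbf X)=F(\sqrt\tau\mathbf X)$ and $e^{-2x_0}=t/\tau$. Then $\Psi(0,a_0,v)=E[W_{a_0}\,e^{x_0\mathcal L}F_\tau]$. By the second identity in (18), the logarithmic derivative in $x$ of

$$E\big[W_{a_0e^{-4x}}\;e^{(x_0-x)\mathcal L}F_\tau\big]$$

is $\prec1/n$. So $\Psi(0,a_0,v)\approx E[F_\tau W_{\kappa/(\sqrt2\tau^2)}]$. Directly from (4),

$$\xi_2(\sqrt\tau\mathbf G)=\tau^2\xi_2(\mathbf G)+\frac{n+m}{\sqrt2}\Big((\tau-1)^2+\frac{2\tau(\tau-1)\xi_1(\mathbf G)}{\sqrt N}\Big).$$

This is $\xi_2(\mathbf G)+O(b^K/n)$ outside a negligible event. With $W=W_{\kappa/\sqrt2}$, it follows that

$$\Psi(0,a_0,v)\approx E[(FW)(\sqrt\tau\mathbf G)].\tag{21}$$

Let $\Omega=\{|\xi_1|,|\xi_2|\le\ell\}$ and $L_1=(1+\kappa)^{-1/2}\exp(\kappa\xi_1^2/(2+2\kappa))$. Then $L=L_1W$ on $\Omega$.

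*Case $\kappa\ge0$.* The left side of (20) is $EF(\mathbf H_*)$. On $\Omega$, the density of $\sqrt\tau\mathbf G$ relative to that of $\mathbf G$ is $\approx\exp(\chi(v)\xi_1-\chi(v)^2/2)$. Its average over $v\sim\mathcal N(0,\kappa)$ is $\approx L_1$.

*Case $\kappa<0$.* The right side of (20) is $\approx E[FW(\mathbf G)]$. On the left side, the entry law is $\mu_**\mathcal N_{2t+\chi(v)/\sqrt N}$. Compare it with the law proportional to $e^{\omega|z|^2}p_*(z)$, where $\omega=\chi(v)/((1+\kappa)\sqrt N)$.

Both laws are convolutions of a regular law with $\mathcal N_t$. Their second moments differ by $O(\omega^2)$ and their fourth moments by $O(|\omega|)$, so Lemma 3 applies. Computing the normalizing constant of the tilted law, we find that the left side of (20) is $\approx E[Fw(\mathbf H_*)]$, where

$$w=E_{v\sim\mathcal N(0,|\kappa|)}\exp\frac{\chi(v)\xi_1-\chi(v)^2/2}{1+\kappa}.$$

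By symmetry in $v$, $w\ge1/K$ everywhere. A Gaussian integral gives $w\approx1/L_1$ on $\Omega$.

*Conclusion.* Let $F$ now be invariant with values in $[0,1]$. Use the test function $F\mathbf 1_\Omega+e^{-b}$ in the first case, and $F\mathbf 1_\Omega/w+e^{-b}$ in the second. This gives

$$E[F\mathbf 1_\Omega(\mathbf H_*)]=(1+O(b^K/n))\,E[LF\mathbf 1_\Omega(\mathbf G)]+O(e^{-b}).$$

Next use $\mathbf 1_{\Omega^c}+e^{-b}$ in (20) and (21). The Cauchy–Schwarz inequality and Lemma 6 give $\Pr[\mathbf H_*\notin\Omega]\le Ke^{-\ell^2/K}$. By (19), $E[L\mathbf 1_{\Omega^c}(\mathbf G)]$ obeys a bound of the same form.

Lemma 4, applied to $F+e^{-b}$, replaces $\mathbf H_*$ by $\mathbf H$. For small $\varepsilon_1$ we have $b^K\le n^{\delta/2}$, and (8) follows. ∎

### Proof of Theorem 1

Fix $\varepsilon_1$ as in Proposition 1. Let $P,Q$ be the laws of $\mathbf H,\mathbf G$, and let $A=\{C<R\}$. Fix an integer $q\ge2(1+\eta_0)/\eta_0$. Choose $\varepsilon_2$ so small that $k^K\le\ell^{1/8}$ for each of the finitely many constants $K$ below. Factors $\ln n$ are absorbed into powers of $k$.

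**Step 1: functions with bounded moments.** If $f\ge0$ and $E_Qf=1$, then (19) and Hölder's inequality give

$$E_Q[Lf]\ge(K\|f\|_{L^2(Q)})^{-K}.\tag{22}$$

Suppose also that $f$ is invariant, with $L^q$ norm at most $e^{\sqrt\ell}$ under both $P$ and $Q$. We claim that

$$E_Pf=(1+O(n^{-1+\delta}))\,E_Q[Lf].\tag{23}$$

Apply (8) to $\min(f,M)/M$, with $M=\exp(\ell^{3/4})$. The additive error is $Me^{-\ell}$. By Markov's inequality and (19), the truncation changes either side of (23) by at most $Ke^{2\sqrt\ell}/M$. Both errors are far smaller than the lower bound (22), which proves the claim.

If $Q(A)\ge e^{-\sqrt\ell}$, take $f=\mathbf 1_A/Q(A)$, and (6) follows. By (7), this covers all $\gamma\le\exp(\ell^{1/4})$. So from now on assume

$$Q(A)<e^{-\sqrt\ell},\qquad\nu\le k,\qquad\Lambda:=\ln(\gamma/m)\ge\ell^{1/4}/2.$$

Put $D=n\Lambda+\ln(m!/\nu!)-R$. For an integer $j\ge0$, put $s=\nu+2j+1$ and

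$$\Theta_j=\exp\big(-sD+j(j+1)\Lambda\big).$$

This piecewise exponential is the one in the throughput-reliability tradeoff [21]. We need it with constants that do not depend on the SNR. Let $T_\tau f(\mathbf X)=Ef(\sqrt{1-\tau}\,\mathbf X+\sqrt\tau\,\mathbf G)$.

**Step 2: upper bounds.** Let $j\le2k$. Consider any matrix with independent, circularly symmetric, unit-variance entries that satisfy (A1) with a fixed constant. One entry may instead have an arbitrary law. We show that

$$\Pr[A]\le e^{k^K}\Theta_j.\tag{24}$$

We also show that, under $P$ and under $Q$, for $0<\tau\le1/2$,

$$\|T_\tau\mathbf 1_A\|_{L^q}\le(e/\tau)^{k^K}\Theta_j.\tag{25}$$

Put $n_0=8qs$ and $m_0=n_0+\nu$. Let $\mathbf H'$ consist of the first $n-n_0$ rows and $\mathbf H''$ of the others. Permute the rows so that the exceptional entry lies in the last row of $\mathbf H'$. Let the columns of $\mathbf V$ be an orthonormal basis of $\ker\mathbf H'$, and put $\mathbf Z=\mathbf H''\mathbf V$. Since $(\mathbf I+e^\Lambda\mathbf H'^+\mathbf H')^{-1}\succeq\mathbf V\mathbf V^+$, the Schur complement formula gives

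$$C\ge(n-n_0)\Lambda+\ln\det\mathbf H'\mathbf H'^++\ln\det(\mathbf I+e^\Lambda\mathbf Z\mathbf Z^+).\tag{26}$$

*(a) A standard Gaussian $n_0\times m_0$ matrix $\mathbf Z_0$.* For every $g>0$ and real $x$,

$$\Pr\big[\ln\det(\mathbf I+g\mathbf Z_0\mathbf Z_0^+)<n_0\ln g-x\big]\le e^{k^K}g^{j(j+1)}e^{-sx}.\tag{27}$$

Indeed, the Wishart density [22] of the increasingly ordered eigenvalues is at most $\prod_a\lambda_a^{c_a-1}e^{-\lambda_a}$, where $c_a=\nu+2a-1$. The event forces

$$\lambda_{j+1}\le e^{-x}\prod_{a\ne j+1}(\lambda_a+1/g)^{-1}.$$

Since $c_{j+1}=s$, integrating $\lambda_{j+1}$ gives at most the $s$-th power of this bound. Each remaining integral $\int_0^\infty\lambda^{c_a-1}(\lambda+1/g)^{-s}e^{-\lambda}d\lambda$ is at most $g^{s-c_a}$ for $a\le j$, and at most $(c_a-s-1)!$ for $a>j+1$. Finally, $\sum_{a\le j}(s-c_a)=j(j+1)$.

*(b) Reduction to (a).* Condition on $\mathbf H'$. By the Cauchy–Binet formula, some $m_0\times m_0$ submatrix $\mathbf V_J$ has squared determinant at least $m^{-m_0}$. Its singular values are at most 1, so each is at least $m^{-m_0/2}$. Condition also on the columns of $\mathbf H''$ outside $J$.

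By (A1), the remaining $n_0m_0$ entries have joint density at most $K^{n_0m_0}\exp(-\|\mathbf z\|^{1/K})$. Summing over dyadic shells, this is at most $e^{k^K}$ times a mixture of i.i.d. Gaussian densities with variances at least 1. Under each of these, $\mathbf Z$ is $m^{-m_0/2}\mathbf Z_0$ plus an independent shift.

As a function of one row of $\mathbf Z$, the last term of (26) has centered ellipsoids as sublevel sets. Anderson's inequality [23] therefore removes the shifts one row at a time. By (26) and (27),

$$\Pr[A\mid\mathbf H']\le e^{k^K}\Theta_j\,\Xi^{-s},\qquad\Xi=\frac{m_0!}{m!}\det\mathbf H'\mathbf H'^+.\tag{28}$$

For the matrix $\sqrt{1-\tau}\mathbf H+\sqrt\tau\mathbf G$, condition instead on $\mathbf H$ and the first $n-n_0$ rows of $\mathbf G$. Then $\mathbf Z$ is a shift of $\sqrt\tau\mathbf Z_0$, and (28) holds with $e^{k^K}$ replaced by $(e/\tau)^{k^K}$. The entries of this matrix satisfy (A1) uniformly in $\tau$. By Jensen's inequality, both (24) and (25) now follow from

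$$E\,\Xi^{-x}\le e^{k^K},\qquad x=qs.\tag{29}$$

*(c) Proof of (29).* We have $\Xi=\prod_{i\le n-n_0}y_i$. Here $d_i=m-i+1$, and $d_iy_i$ is the squared distance from row $i$ to the span of the previous rows. Condition on those rows.

Project row $i$ onto an $n_0$-dimensional subspace orthogonal to their span. In the exceptional row, choose this subspace orthogonal to the exceptional coordinate as well, which is possible because $d_i>n_0$. The domination argument of (b), with $n_0=8x$, gives $Ey_i^{-2x}\le e^{k^K}$. We use this bound for the rows with $d_i\le k^{K_3}$, where $K_3$ is large. These include the exceptional row.

For the other rows, $Ey_i=1$. By (13),

$$\operatorname{Var}y_i\le K/d_i,\qquad\Pr[y_i<1-1/x]\le K\exp\big(-(\sqrt{d_i}/x)^{1/K}/K\big).$$

For $y\ge1-1/x$ we have $y^{-x}\le1-x(y-1)+Kx^2(y-1)^2$, and the right side is positive for smaller $y$. On the event $y_i<1-1/x$, use the Cauchy–Schwarz inequality and the bound on $Ey_i^{-2x}$. For large $K_3$ we get $Ey_i^{-x}\le1+Kx^2/d_i$. Multiplying the conditional bounds proves (29).

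**Step 3: a matching Rayleigh lower bound.** Suppose that $D\ge0$ and $j=\lfloor(D+k^2)/\Lambda\rfloor\le2k$. We show that

$$Q(A)\ge e^{-k^K}\Theta_j.\tag{30}$$

The ordered eigenvalues of $\mathbf G\mathbf G^+$ have density [22]

$$Z_{n,\nu}^{-1}\prod_{a<a'}(\lambda_{a'}-\lambda_a)^2\prod_a\lambda_a^\nu e^{-\lambda_a}.\tag{31}$$

Put $x=\exp(j\Lambda-D-k^2)\in(e^{-\Lambda},1]$. Restrict the eigenvalues by

$$n^6e^\Lambda\lambda_a\in[2a-1,2a]\ \ (a\le j),\qquad n^6\lambda_{j+1}/x\in[2j+1,2j+2],\qquad\lambda_{j+2}\ge n^{-3}.$$

The factors of (31) that involve only the first $j+1$ eigenvalues integrate to at least $e^{-k^K}e^{-j(j+\nu)\Lambda}x^s$, which is at least $e^{-k^K}\Theta_j$ after enlarging $K$. The cross factors are at least $\frac12\prod_{a>j+1}\lambda_a^{2j+2}$.

The remaining eigenvalues thus carry the weight (31) with parameters $(n-j-1,\nu+2j+2)$. By (10), its normalizing constant is at least $e^{-k^K}Z_{n,\nu}$. Apply Markov's inequality in that ensemble to the inverse trace and to the determinant. With probability at least $1/2$, all its eigenvalues exceed $n^{-3}$ and their product is at most $4(2m)^{j+1}m!/\nu!$.

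On the resulting set, $C\le R-k^2+Kk\ln n<R$. This proves (30).

The hypotheses of this step hold in our case. At $D=0$, (30) gives $Q(A)\ge e^{-k^K}$. By monotonicity in $R$ and the assumption $Q(A)<e^{-\sqrt\ell}$, we must have $D>0$. If $D\ge\lceil k\rceil\Lambda$, then (24) with $j=\lceil k\rceil$ gives $Q(A)\le e^{k^K-k^2\Lambda}$, contrary to (7). Hence $\lfloor(D+k^2)/\Lambda\rfloor\le2k$.

**Step 4: removal of the smoothing.** Put $f_\tau=T_\tau\mathbf 1_A/Q(A)$. This function is invariant, and $E_Qf_\tau=1$. By (25) and (30), its $L^q$ norms under $P$ and $Q$ are at most $(e/\tau)^{k^K}$. This bound does not involve the SNR.

The function $\ln L$ is $n^K$-Lipschitz and has oscillation at most $K\ell^2$. It is constant on $\{\|\mathbf X\|_F^2\ge8N\}$, where both $\xi_i$ exceed $\ell$. Hence $T_\tau L=(1+O(1/n))L$ uniformly, whenever $\tau\le n^{-K_4}$ with $K_4$ large. Since $T_\tau$ is self-adjoint under $Q$,

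$$Q(A)\,E_Q[Lf_\tau]=(1+O(1/n))\,E_Q[L\mathbf 1_A].\tag{32}$$

Taking $\tau=n^{-K_4}$ in (22) and (32) shows that

$$E_Q[L\mathbf 1_A]\ge e^{-k^K}Q(A).\tag{33}$$

Let $p_\tau$ be the density of $\sqrt{1-\tau}\,h$ plus an independent $\mathcal N_\tau$ variable. By (A2), $\|p_\tau-p\|_1\le K\tau^{1/K}$. Replace $p$ by $p_\tau$ one entry at a time. Each difference is bounded by $\|p_\tau-p\|_1$ times an outage probability in which one entry has density proportional to $|p_\tau-p|$. Thus (24), (30) and (33) give

$$\big|P(A)-Q(A)E_Pf_\tau\big|\le\tau^{1/K}e^{k^K}E_Q[L\mathbf 1_A].$$

Choose $\tau=\exp(-k^{K_5})$, with $K_5$ so large that the right side is at most $E_Q[L\mathbf 1_A]/n$. The $L^q$ norms of $f_\tau$ are then at most $e^{k^K}\le e^{\sqrt\ell}$, so (23) applies to $f_\tau$. Together with (32), this proves (6). ∎

### Proof of Theorem 2

Fix $n$ and let $\gamma\to\infty$ in the Rayleigh channel. In (31), change variables to $\mu_i=e^\Lambda\lambda_i$ for $i\le j$ and $y=\lambda_{j+1}e^{(n-j)\Lambda-R}$. Since $0<\theta<1$, at fixed $y$ we have $\lambda_{j+1}\to0$ and $e^\Lambda\lambda_{j+1}\to\infty$.

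Outage implies, and in the limit is equivalent to,

$$y\prod_{i\le j}(1+\mu_i)\prod_{i>j+1}\lambda_i<1.$$

The integrable bound used for (27) justifies dominated convergence. Integrating $y^{s-1}$ gives $1/s$ and leaves two separate integrals.

The first is the integral of $\prod_{i<i'}(\mu_{i'}-\mu_i)^2\prod_i\mu_i^\nu(1+\mu_i)^{-s}$ over ordered $\mu_i$. The substitution $\mu=x/(1-x)$ turns it into a Selberg integral [22] with value $S_j$. In the second, the remaining eigenvalues carry the power $\nu+2j+2-s=1$, so its value is $Z_{n-j-1,1}$.

Collecting powers gives $\gamma^{d(r)}P_{out}^{R}\to c_R$. In particular, for large $n$, (7) holds at all sufficiently high SNR.

The calculation also identifies the limit of the spectrum conditioned on outage. It consists of $j+1$ zeros and the spectrum of an $(n-j-1)\times(n-j)$ standard Gaussian matrix. Since $L$ is bounded and continuous, Theorem 1 reduces the claim to computing the mean of $L$ under this limit law.

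Let $\xi_1',\xi_2'$ be the statistics (4) of the smaller matrix, formed with its own dimensions. The sum of those dimensions is $n+m-s$, and their product is $N-sn+O(1)$. Substitution in (4) gives

$$\xi_1=\xi_1'-s+O\Big(\frac{1+|\xi_1'|}n\Big),\qquad\xi_2=\xi_2'+\frac s{\sqrt2}+O\Big(\frac{1+|\xi_1'|+|\xi_2'|}n\Big).$$

The variables $\xi_1',\xi_2'$ lie in different Wiener chaoses, have variances tending to 1, and satisfy $\operatorname{Var}|\nabla\xi_i'|^2\to0$ (for $\xi_2'$, see the proof of Lemma 6). By the criterion of [24], they converge jointly to independent standard normal variables.

The argument for (19) is unaffected by bounded shifts, so $L$ is uniformly integrable. The two factors of (5) therefore have limiting means $e^{\kappa s^2/2}$ and $e^{\kappa s/2}$. Their product is $e^{\kappa s(s+1)/2}$, which proves (11). ∎
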